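\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rate}{rate}

\begin{document}

\title[A sharp band-limited embedding theorem for flows]{A sharp band-limited embedding theorem for flows}
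\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which flows on compact metric spaces embed equivariantly in a space of band-limited functions.
We define a dynamical dimension for flows, and prove that a flow embeds in the band $[-a,a]$ if this dimension is less than $a$, its non-fixed points of period at most $r$ have dimension less than $ar$ for every $r$, and its fixed point set embeds in an interval.
The threshold $a$ is optimal, and the conditions are necessary up to constant factors.
In particular the Gutman--Jin embedding conjecture holds for minimal flows.
We also prove the embedding theorem for free $\R^k$-actions and bands of arbitrary shape.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when a continuous-time dynamical system can be recorded, without loss, by signals of bounded frequency.
An \textbf{$\R^k$-action} $(X,T)$ is a continuous action $(t,x)\mapsto T_tx$ of $\R^k$ on a compact metric space $(X,d)$.
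For $k=1$ it is called a \textbf{flow}.
An \textbf{embedding} of one action in another is an equivariant continuous injection.
Spaces of functions on $\R^k$ carry the translation action and the topology of locally uniform convergence.
We write $\Fix(X)$ for the set of fixed points.

Bebutov \cite{Beb40} and Kakutani \cite{Kak68} showed that only the fixed points can prevent a flow from embedding in the space of continuous functions.
Gutman, Jin and Tsukamoto \cite{GJT19} made the target compact:

\begin{theorem}[Gutman--Jin--Tsukamoto]
The space of one-Lipschitz functions $\R\to[0,1]$ contains a copy of a flow $(X,T)$ exactly when $\Fix(X)$ is homeomorphic to a subset of $[0,1]$.
\end{theorem}

Versions for other groups are given in \cite{GHT25, GHO26}.
The Lipschitz functions have infinitely many degrees of freedom per unit time, so these theorems do not tell us how many a given flow needs.
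The natural targets with finitely many are the following.
The \textbf{spectrum} of a bounded function $\varphi$ on $\R^k$ is the support of the distribution $\hat\varphi(\xi)=\int\varphi(t)e^{-2\pi i t\cdot\xi}dt$.
For a compact set $\Omega=-\Omega$ in $\R^k$, the \textbf{Bernstein space} $B(\Omega)$ consists of the continuous functions $\R^k\to[-1,1]$ with spectrum in $\Omega$.
It is compact.
For $k=1$ we write $B(a)=B([-a,a])$.
This flow has mean dimension $2a$.

\begin{problem}\label{problem}
Which flows embed in $B(a)$?
\end{problem}

Gutman and Jin \cite[Section 4]{GJ20} conjectured that the conditions
\begin{equation}\label{eq:GJ}
 \mdim(X,T)<a,\qquad \dim\{x:T_rx=x\}<\lfloor ar\rfloor+\tfrac12\quad(r>0)
\end{equation}
are sufficient.
They proved this for extensions of a particular solenoid, and Shi \cite{Shi20} studied suspensions with constant roof.
Such flows have a circle factor, which tells us when to sample an orbit.
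A general flow has none, and to our knowledge the conjecture has been open even for minimal flows.

Discrete time is better understood.
Gutman and Tsukamoto \cite{GT20} proved that a minimal $\Z$-action of mean dimension less than $n/2$ embeds in $([0,1]^n)^{\Z}$.
See \cite{GQT19, GW26} for systems with the marker property.
Dranishnikov and Levin \cite{DL25} showed that minimality cannot be replaced by freeness.
Meyerovitch \cite{Mey26} then introduced a larger invariant, the dynamical dimension, and Shi \cite{Shi26} proved that every $\Z$-action of dynamical dimension less than $n/2$ embeds in $([0,1]^n)^{\Z}$.
Band-limited functions appear in \cite{GT20, GQT19, GW26}, but the maps constructed there commute only with integer translations.

In Section \ref{sec:top} we define a \textbf{dynamical dimension} $\Ddim(X,T)$ for $\R^k$-actions, modelled on that of Meyerovitch.
It is at least $\mdim(X,T)$.
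It equals $\mdim(X,T)$ for extensions of free minimal actions, and it vanishes when $X$ is finite dimensional.
For a flow, let $P_r(X)$ be the set of non-fixed periodic points of least period at most $r$.
We put $\dim\emptyset=-1$.
Here is the main theorem.

\begin{theorem}\label{thm:flow}
Let $(X,T)$ be a flow and $a>0$. Suppose that
\begin{enumerate}
\item $\Fix(X)$ embeds topologically in $[0,1]$;
\item $\dim P_r(X)<ar$ for every $r>0$;
\item $\Ddim(X,T)<a$.
\end{enumerate}
Then $(X,T)$ embeds in $B(a)$.
\end{theorem}

For free actions we can allow any rank and any band.
We write $|\cdot|$ for the Lebesgue measure of a set.

\begin{theorem}\label{thm:free}
Let $(X,T)$ be a free $\R^k$-action and let $\Omega=-\Omega\subset\R^k$ be compact.
If $\Ddim(X,T)<\frac12|\Int\Omega|$, then $(X,T)$ embeds in $B(\Omega)$.
\end{theorem}

\begin{corollary}\label{cor:minimal}
An extension $(X,T)$ of a free minimal $\R^k$-action embeds in $B(\Omega)$ if $\mdim(X,T)<\frac12|\Int\Omega|$.
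The Gutman--Jin conjecture holds for every minimal flow.
\end{corollary}

The hypotheses are necessary up to constants.
This answers Problem \ref{problem} completely when $a$ is not prescribed.

\begin{theorem}\label{thm:iff}
A flow $(X,T)$ which embeds in $B(a)$ satisfies $\Ddim(X,T)\le 2a$ and $\dim P_r(X)\le 4ar$ for all $r$.
A flow embeds in some Bernstein space if and only if $\Fix(X)$ embeds in $[0,1]$ and
\[ \sup_{r>0}\frac{\dim P_r(X)}{r}<\infty,\qquad \Ddim(X,T)<\infty. \]
A free $\R^k$-action embeds in some Bernstein space if and only if its dynamical dimension is finite.
\end{theorem}

For example, a finite dimensional flow embeds in some $B(a)$ if and only if its fixed point set embeds in $[0,1]$ and the periods of its other closed orbits are bounded away from zero.

\begin{remark}
(i) The threshold in (3) is optimal, even for minimal flows.
Lindenstrauss and Tsukamoto \cite{LT14} constructed a minimal $\Z$-action of mean dimension $1/2$ which does not embed in $[0,1]^\Z$.
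Its suspension with constant roof $\tau$ is a minimal flow of mean dimension $1/(2\tau)$ \cite[Section 3]{GJ20}.
If this number exceeds $a$, then restriction to $\tau\Z$ is injective on $B(a)$, so the suspension does not embed in $B(a)$.

(ii) One cannot replace $\Ddim$ by $\mdim$ in general.
The example of \cite{DL25} is free and isometric, and embeds in no $([0,1]^n)^\Z$.
So its suspension is free, has mean dimension zero, and embeds in no $B(a)$.

(iii) The periodic condition in \eqref{eq:GJ} also has to be modified.
On the sphere $S^3\subset\C^2$ put $T_tz=e^{2\pi it/\tau(z)}z$, where $a\tau(z)=2+|z_1|^2/2$.
The set $\{z:T_rz=z\}$ is empty for $ar<2$ and always has dimension at most $2$, so \eqref{eq:GJ} holds.
An equivariant map to $B(a)$ sends $z$ to a $\tau(z)$-periodic trigonometric polynomial of degree at most $2$.
Its first Fourier coefficient is an odd map $S^3\to\C$, and so vanishes at some $z$ by the Borsuk--Ulam theorem.
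Then $z$ and $-z$ have the same image.
\end{remark}

The proof follows the scheme of \cite{GJT19}, which combines local sections with the Baire category theorem.
From \cite{GT20, GQT19} we take two ideas: a small part of the band is reserved to transmit the sampling times, and the rest is used to interpolate on pieces of lattices.
The use of Ostrand's disjoint families for equivariant embeddings comes from \cite{Lev23, GLM23}.

There are two new ingredients.
First, the sampling times are generated by a single local section, to which an orbit need never return.
So we need no marker property.
Second, we do not put the samples in general position.
We round as many of them as possible to a discrete set, and add a small signal of very narrow band which separates the points under consideration.
If two points have the same image, then their narrow signals agree on a set of positive density, and hence everywhere.

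\section{Topological preparations}\label{sec:top}

We write $\|t\|$ for the maximum norm and $|t|$ for the Euclidean norm of $t\in\R^k$, and set $Q_R=[-R/2,R/2]^k$.
A set is \textbf{$r$-separated} if $\|s-t\|\ge r$ for any two distinct points $s,t$ of it.
Let $(X,T)$ be an $\R^k$-action and put $d_L(x,y)=\max_{t\in Q_L}d(T_tx,T_ty)$.
The number $\Widim_\varepsilon(X,d_L)$ is the least dimension of a finite simplicial complex $K$ admitting a continuous map $X\to K$ whose fibers have $d_L$-diameter less than $\varepsilon$.
The \textbf{mean dimension} \cite{LW00, GJ20} is
\[ \mdim(X,T)=\lim_{\varepsilon\to0}\lim_{L\to\infty}L^{-k}\Widim_\varepsilon(X,d_L). \]

Let $\W_r$ be the set of functions $w:\R^k\to[0,1]$ for which $\supp w=\{w>0\}$ is $r$-separated.
We identify $w$ with the measure $\sum_tw(t)\delta_t$ and use the vague topology.
Thus a point of $\supp w$ may move, and may disappear when its weight tends to zero.
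The space $\W_r$ is compact and metrizable, and $\R^k$ acts on it by $\sigma_sw=w(\cdot+s)$.
We put
\[ \Lambda(w)=\{t:w(t)=1\},\qquad \W_r^0=\{w\in\W_r:w(0)=1\}. \]
The set $\W_r^0$ is closed.
An \textbf{$r$-clock} on $X$ is an equivariant continuous map $X\to\W_r$, $x\mapsto w_x$.
We allow $w_x=0$.
The action has the \textbf{marker property} if for every $r$ it has an $r$-clock with $w_x\ne0$ for all $x$.

An \textbf{$\varepsilon$-family} in a metric space is a finite collection of pairwise disjoint closed sets of diameter less than $\varepsilon$.
We use the same term in $X\times\W_r^0$, but there we measure only the diameters of the projections to $X$.
In particular an $\varepsilon$-family in $X$ gives one in $X\times\W_r^0$.
For a tuple $\U=(\U_1,\dots,\U_n)$ of $\varepsilon$-families, the \textbf{defect} $\df(p)$ of a point $p$ is the number of $i$ with $p\notin\bigcup\U_i$.
Ostrand \cite{Ost65} characterized covering dimension by the size of the defect.
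We average the defect along sampling sets.
For a tuple $\U$ in $X\times\W_r^0$, and for $x\in X$ and $w\in\W_r$, put
\[ \df_R(x,w)=\sum_{\lambda\in\Lambda(w)\cap Q_R}\df(T_\lambda x,\sigma_\lambda w),\qquad
 \rate(\U)=\limsup_{R\to\infty}\sup_{x,w}\frac{\df_R(x,w)}{R^k}. \]
We define
\[ \Ddim_r(X,T)=\sup_{n,\varepsilon}\,\inf_{\U}\,\rate(\U),\qquad \Ddim(X,T)=\lim_{r\to\infty}\Ddim_r(X,T), \]
where $\U$ runs over the $n$-tuples of $\varepsilon$-families in $X\times\W_r^0$.
These numbers do not depend on the metric.
Families can be restricted to closed subsets.
Hence $\Ddim_r$ is non-increasing in $r$, and does not increase on passing to a subsystem.

We call a point $x$ \textbf{$N$-free} if $T_tx\ne x$ for $0<\|t\|\le N$.
The first lemma is the classical existence of local sections.

\begin{lemma}\label{lem:clock}
For every $N>0$ there are countably many $N$-clocks on $X$ such that every $N$-free point $x$ satisfies $\Lambda(w_x)\neq\emptyset$ for at least one of them.
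\end{lemma}

\begin{proof}
Let $p$ be $N$-free.
Consider the functions $x\mapsto\int\psi(t)f(T_tx)\,dt$ with $\psi\in C_c^\infty(\R^k)$ and $f\in C(X)$.
They form a $T$-invariant vector space which separates points.
They are smooth along orbits, with derivatives continuous on $X$.
If their derivatives in a direction $e\ne0$ all vanished at $p$, then by invariance they would all be constant on $\{T_{se}p:s\in\R\}$.
This is impossible.
So we can form from them a map $g:X\to\R^k$ with $g(p)=0$ whose orbit derivative $Dg$ is the identity at $p$.

Choose $0<\rho<N$ and an open neighborhood $O$ of $p$ such that $\|Dg(T_tx)-\mathrm{Id}\|<1/2$ for $x\in O$ and $\|t\|\le\rho$.
Then $t\mapsto g(T_tx)$ is injective on $\{\|t\|\le\rho\}$ for $x\in O$.
Shrink $O$ so that $T_tO\cap O=\emptyset$ for $\rho\le\|t\|\le N$.
Take a continuous $q:X\to[0,1]$ which is supported in $O$ and equals $1$ near $p$.
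Put $w_x(t)=q(T_tx)$ if $g(T_tx)=0$, and $w_x(t)=0$ otherwise.
Then $w_x\in\W_N$.
By the implicit function theorem, $w_x$ is continuous in $x$, and $\Lambda(w_x)\ne\emptyset$ for all $x$ in a neighborhood of $p$.
Countably many such neighborhoods cover the $N$-free points.
\end{proof}

The set $\{x:w_x\ne0\}$ is open and invariant.
So free minimal actions, and hence their extensions, have the marker property.

Next we fill a sparse set with pieces of lattices.
We use weighted Voronoi cells, as in \cite{Lig03, GLT16}.
The support of $w$ may have arbitrarily large holes, so we estimate the boundaries of the cells by a convexity argument.

\begin{lemma}\label{lem:fill}
Let $M\ge\ell>0$ and $\gamma>0$.
For every sufficiently large $N$ there is an equivariant continuous map $\Gamma:\W_N\setminus\{0\}\to\W_\ell$ with the following properties.
\begin{enumerate}
\item If $s,t\in\supp\Gamma(w)$, then $s-t\in\ell\Z^k$ or $\|s-t\|>2M$.
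\item If $w(0)=1$, then $\Gamma(w)(0)=1$ and
\[ \#\bigl(\Lambda(\Gamma(w))\cap Q_R\bigr)\ge(1-\gamma)(R/\ell)^k\qquad(R\ge N). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\in\supp w$ put $\phi_\mu(t)=|t-\mu|^2+1/w(\mu)$.
Let $V_\mu$ be the set on which $\phi_\mu\le\phi_\nu$ for all $\nu\in\supp w$.
These cells cover $\R^k$.
Let $\rho_\mu(t)$ be the number
\[ \inf_{\nu\ne\mu}\ \min_{\|s-t\|\le M}\bigl(\phi_\nu(s)-\phi_\mu(s)\bigr) \]
truncated to $[0,1]$, and define
\[ \Gamma(w)=\sum_{\mu\in\supp w}\ \sum_{t\in\mu+\ell\Z^k}\rho_\mu(t)\,\delta_t. \]
If $\rho_\mu(t)>0$, then $t+Q_{2M}$ meets no cell other than $V_\mu$.
This gives (1), and $\Gamma(w)\in\W_\ell$.
Suppose that $t$ is bounded and $w$ is near a given nonzero element.
Then only those $\mu,\nu$ matter which lie in a bounded set and have weights bounded below.
So $\Gamma$ is continuous.

The function $\phi_\nu-\phi_\mu$ is affine with gradient $2(\mu-\nu)$.
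Hence, for $N\ge1$,
\begin{equation}\label{eq:full}
 t+Q_{2M+2}\subset V_\mu\quad\Longrightarrow\quad\rho_\mu(t)=1.
\end{equation}
Suppose $w(0)=1$.
For large $N$ we have $Q_{2M+2}\subset V_0$, so $\Gamma(w)(0)=1$.

Put $M'=M+1+\ell$ and $L=2kM'$, and assume $N\ge L$.
Call $t$ bad if $t+Q_{2M'}$ lies in no single cell.
The function $u(t)=|t|^2-\min_\mu\phi_\mu(t)$ is convex, and $2\mu$ is a subgradient of it at each point of $V_\mu$.
Let $t\in V_\mu$ be bad.
Take $t'\in V_\nu$ with $\nu\ne\mu$ and $\|t'-t\|\le M'$, and a signed coordinate vector $e$ with $(\nu-\mu)\cdot e\ge N$.
The non-negative convex function $g(s)=u(t+s)-u(t)-2\mu\cdot s$ satisfies $g(t'-t+M'e)\ge2M'N$.
The point $t'-t+M'e$ is in the convex hull of $\pm Le_1,\dots,\pm Le_k$.
Therefore
\[ \Delta(t):=\sum_{j=1}^k\bigl(u(t+Le_j)+u(t-Le_j)-2u(t)\bigr)\ge2M'N. \]

On $V_\mu$ we have $\phi_\mu\le\phi_0$, which gives $|\mu|\le2|t|$.
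So for $R\ge N$ the function $u$ is $C_kR$-Lipschitz on $Q_{R+2L}$.
When we integrate a second difference over $Q_R$, everything cancels except first differences on two slabs of width $L$.
Thus $\int_{Q_R}\Delta\le2kC_kL^2R^k$.
Since $\Delta\ge0$ everywhere, the bad points of $Q_R$ have measure at most $CR^k/N$, where $C$ depends only on $k$ and $M'$.

By \eqref{eq:full}, every point of $Q_{R-\ell}$ which is not bad belongs to $\lambda+Q_\ell$ for some $\lambda\in\Lambda(\Gamma(w))\cap Q_R$.
So there are at least $\ell^{-k}((R-\ell)^k-CR^k/N)$ such $\lambda$.
This proves (2) for large $N$.
\end{proof}

We need the following form of Ostrand's theorem.

\begin{lemma}\label{lem:ostrand}
Let $K$ be a finite simplicial complex.
For all $n$ and $\varepsilon$ there is an $n$-tuple of $\varepsilon$-families in $K$ whose defect is at most $q$ on the $q$-skeleton, for every $q$.
\end{lemma}

\begin{proof}
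Take disjoint and sufficiently dense finite sets $\Theta_1,\dots,\Theta_n\subset(0,1)$ whose elements, together with $1$, are linearly independent over $\Q$.
Let $E_i$ be the set of points having a barycentric coordinate in $\Theta_i$.
The nonzero coordinates of a point add up to $1$, so they do not all lie in $\bigcup\Theta_i$.
Hence a point of the $q$-skeleton lies in at most $q$ of the $E_i$.
By compactness this remains true for small open neighborhoods $O_i$ of the $E_i$.
We obtain the $i$-th family by dividing $K\setminus O_i$ according to the components of $[0,1]\setminus\Theta_i$ which contain the coordinates.
\end{proof}

\begin{proposition}\label{prop:dim}
Let $(X,T)$ be an $\R^k$-action.
\begin{enumerate}
\item $\mdim(X,T)\le\Ddim(X,T)$.
\item If $\dim X<\infty$, then $\Ddim(X,T)=0$.
\item If $(X,T)$ has the marker property, then $\Ddim(X,T)=\mdim(X,T)$.
\end{enumerate}
\end{proposition}

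\begin{proof}
(1) Let $\Ddim_r(X,T)<b$.
Given $\varepsilon'$, choose $\varepsilon$ so that $d<\varepsilon$ implies $d_{2r}<\varepsilon'$.
Fix a cover $\mathcal V$ of $X$ by $J$ open sets of diameter less than $\varepsilon$.
Take an $n$-tuple of $\varepsilon$-families of rate less than $b$, and restrict it to $X\times\{1_{r\Z^k}\}\cong X$.
Enlarge the members of each $\U_i$ to disjoint open sets of diameter less than $\varepsilon$, and remove from them all the members of $\U_1,\dots,\U_{i-1}$.
Remove all the members of $\U_1,\dots,\U_n$ from the sets of $\mathcal V$.

The resulting open sets cover $X$.
A point $x$ lies in at most $1+\df(x)$ of them if $\df(x)<n$, and in at most $n+J$ otherwise.
So a subordinate partition of unity $P$ sends $x$ into a face of dimension at most $(1+J/n)\df(x)$ of a simplex.
For large $R$, the map $x\mapsto(P(T_\lambda x))_{\lambda\in r\Z^k\cap Q_R}$ shows that $\Widim_{\varepsilon'}(X,d_R)\le(1+J/n)bR^k$.
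Since $n$ is arbitrary, $\mdim(X,T)\le b$.

(2) Map $X$ with small fibers to a complex of dimension at most $\dim X$, and pull back the families of Lemma \ref{lem:ostrand}.
This gives $\Ddim_r(X,T)\le r^{-k}\dim X$.

(3) Fix $r,n,\varepsilon$, a small $\gamma>0$ and a large $L$.
Take $P:X\to K$ realizing $\Widim_\varepsilon(X,d_L)$.
Apply Lemma \ref{lem:fill} with $\ell=M=L+1$, and take a nowhere zero $N$-clock $w$.
By compactness, after replacing $w_x$ by $\min(1,Cw_x)$ with $C$ large, all the sets $\Lambda(w_x)$ meet a fixed cube.
Put $S=\{x:\Gamma(w_x)(0)=1\}$.
This set is closed, and $(s,t)\mapsto T_ts$ is injective on $S\times Q_L$.
The hitting times of $S$ are $(L+1)$-separated and have lower density at least $(1-\gamma)(L+1)^{-k}$, uniformly over the orbits.

By Lemma \ref{lem:ostrand}, take families $\mathcal C_1,\dots,\mathcal C_n$ in $Q_L$ with defect at most $k$.
Then take a tuple of families $\mathcal A_{i,C}$ in $K$, indexed by the pairs with $C\in\mathcal C_i$, with defect at most $\dim K$.
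Let $\U_i$ consist of the sets
\[ \{T_ts:\ t\in C,\ s\in S,\ P(s)\in A\}\qquad(C\in\mathcal C_i,\ A\in\mathcal A_{i,C}). \]
We choose the sets $C$ and $A$ so small that $\U_i$ is a $2\varepsilon$-family and each $C$ has diameter less than $r$.
An $r$-separated set $\Lambda\subset Q_L$ meets each $C$ at most once, so
\[ \sum_{\lambda\in\Lambda}\df(T_\lambda s)\le k\,\#\Lambda+\dim K\qquad(s\in S). \]
A sampling time $\lambda$ lying in none of the cubes $\mu+Q_L$, where $\mu$ is a hitting time, contributes at most $n$.
For these $\lambda$ the cubes $\lambda+Q_r$ have disjoint interiors and miss all the cubes $\mu+Q_{L-r}$.
Comparing volumes, we get
\[ \rate(\U)\le\frac{\dim K}{L^k}+\frac k{r^k}+\frac n{r^k}\left(1-(1-\gamma)\Bigl(\frac{L-r}{L+1}\Bigr)^k\right). \]
Letting $L\to\infty$ and $\gamma\to0$ gives $\Ddim_r(X,T)\le\mdim(X,T)+kr^{-k}$.
\end{proof}

\section{Analytic preparations}

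The next lemma is a uniform version of a uniqueness theorem of Ronkin \cite{Ron74} and Berndtsson \cite{Ber78}.
Our proof follows the idea of Yomdin's discrete Remez inequality \cite{Yom11}.
It uses two facts about a nonzero real polynomial $p$ of degree at most $D$ on $\R^k$.
\begin{itemize}
\item (Brudnyi--Ganzburg \cite{BG73}) If $E\subset Q_R$ has positive measure, then
$\sup_{Q_R}|p|\le(4kR^k/|E|)^D\sup_E|p|$.
\item (Wongkew \cite{Won93}) The points of $Q_R$ within distance $\rho$ of $\{p=0\}$ have measure at most $C_k\sum_{j=1}^k(D\rho)^jR^{k-j}$.
\end{itemize}

\begin{lemma}\label{lem:unique}
For every $\gamma>0$ there is $\beta=\beta(k,\gamma)>0$ with the following property.
Let $\ell,c>0$, and let $R$ be sufficiently large in terms of $k,\gamma,\ell,c$.
Suppose that $H\in B([-\beta/\ell,\beta/\ell]^k)$ and $|H(0)|\ge c$.
Then every $\ell$-separated set of zeros of $H$ in $Q_R$ has fewer than $\gamma(R/\ell)^k$ points.
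\end{lemma}

\begin{proof}
By scaling we assume $\ell=1$.
Let $0<\alpha<1$, and put $\beta=\alpha^2/(2\pi ek)$ and $D=\lceil\alpha R\rceil$.
Let $p$ be the Taylor polynomial of $H$ at $0$ of order $D-1$.
Bernstein's inequality gives
\[ |H-p|\le(2\pi\beta kR)^D/D!\le\alpha^D\quad\text{on }Q_{R+1}. \]
So the zeros in question lie in $E=\{t\in Q_{R+1}:|p(t)|\le\alpha^D\}$.
Since $|p(0)|\ge c$, the first fact gives $|E|\le4k\alpha c^{-1/D}(R+1)^k$.
The unit cubes centered at these zeros have disjoint interiors.
Each of them either lies in $E$ or meets the zero set of $p^2-\alpha^{2D}$, which is a nonzero polynomial for large $R$.
By the second fact, their total volume is at most $C_k'\alpha R^k$ for large $R$.
We choose $\alpha<\gamma/C_k'$.
\end{proof}

We write $C(X)$ for the real continuous functions on $X$.
For a continuous function $f$ on $X$ and a Schwartz function $\psi$ on $\R^k$ we set
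\[ I_f(x)(t)=f(T_tx),\qquad(\psi*f)(x)=\int\psi(t)f(T_{-t}x)\,dt. \]
Then $I_f$ is equivariant and continuous, and $I_{\psi*f}(x)=\psi*I_f(x)$.
We say that $f$ \textbf{has spectrum in} a compact set if every $I_f(x)$ does.
If $w$ is a clock, $g$ is continuous on $X$ and $\kappa$ is a Schwartz function with compact spectrum, then
\begin{equation}\label{eq:synthesis}
 x\longmapsto\sum_\lambda w_x(\lambda)\,g(T_\lambda x)\,\kappa(-\lambda)
\end{equation}
is continuous.
Its value at $T_tx$ is $\sum_\lambda w_x(\lambda)g(T_\lambda x)\kappa(t-\lambda)$, so it has spectrum in $\supp\hat\kappa$.

The following perturbation lemma is the main step of the paper.
It is essential that $N$ does not depend on $f$ or $\delta$.

\begin{lemma}\label{lem:key}
Let $U=-U\subset\R^k$ be a bounded open set with $|U|>2\Ddim(X,T)$.
There is a number $N=N(U)$ with the following property.
Let $w$ be an $N$-clock on $X$, let $\chi:X\to[0,1]$ be continuous, and let $f\in C(X)$ and $\delta>0$.
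Then there is $h\in C(X)$, with $\|h\|_\infty<\delta$ and with spectrum in a compact subset of $U\setminus\{0\}$, such that the following hold whenever $w_x(0)=1$.
\begin{enumerate}
\item The spectrum of $I_{f+h}(x)$ meets $U$.
\item If $w_y=w_x$, $\chi(x)=1$ and $\chi(y)=0$, then $I_{f+h}(x)\ne I_{f+h}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the constants.}
Take $b$ with $\Ddim(X,T)<b<|U|/2$.
For large $\ell$ we have $\Ddim_\ell(X,T)<b$, and we can find closed coordinate cubes $K_1,\dots,K_m\subset U$ of side greater than $1/\ell$ such that the $2m$ cubes $\pm K_j$ are disjoint and $m>b\ell^k$.
Put $n=2m$, and choose $\gamma>0$ with
\begin{equation}\label{eq:gamma}
 n(1-2\gamma)\ell^{-k}>2b.
\end{equation}
Choose Schwartz functions $p_j$ such that $\hat p_j$ is supported in $U$, equals $1$ near $K_j$, and vanishes near the other $2m-1$ cubes.
Choose Schwartz functions $\kappa_j$ with spectrum in $K_j$ such that $\kappa_j(0)=1$ and $\kappa_j=0$ on $\ell\Z^k\setminus\{0\}$.
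For this, multiply $\prod_i\sin(\pi t_i/\ell)/(\pi t_i/\ell)$ by a Schwartz function whose spectrum is close to the center of $K_j$.
Take $M\ge\ell$ such that, for every $j$ and every $\ell$-separated set $\Lambda$,
\begin{equation}\label{eq:tail}
 \sum_{\lambda\in\Lambda,\ \|\lambda\|>2M}|\kappa_j(-\lambda)|\le\tfrac12.
\end{equation}

Let $\beta=\beta(k,\gamma)$ be given by Lemma \ref{lem:unique}.
Take a real Schwartz function $\kappa_0$ with spectrum in $[-\beta/\ell,\beta/\ell]^k$ and $\kappa_0(0)=1$.
Finally choose $N$ so large that Lemma \ref{lem:fill} applies to $\ell,M,\gamma$, and that $\sum_{\mu\ne0}|\kappa_0(-\mu)|\le1/2$ over every $N$-separated set containing $0$.

\emph{Step 2: the narrow signal.}
Let $w,\chi,f,\delta$ be given.
Put
\[ u(x)=\sum_\mu w_x(\mu)\chi(T_\mu x)\kappa_0(-\mu),\qquad A=1+\|u\|_\infty. \]
For $x,y$ as in (2), the choice of $N$ gives $u(x)-u(y)\ge1/2$.
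Hence
\begin{equation}\label{eq:H}
 H=\frac{I_u(x)-I_u(y)}{2A}\in B([-\beta/\ell,\beta/\ell]^k),\qquad H(0)\ge\frac1{4A}.
\end{equation}

\emph{Step 3: rounding.}
Let $F_1,\dots,F_n$ be the real and imaginary parts of $p_1*f,\dots,p_m*f$.
Let $\eta>0$ be small.
Choose $\varepsilon$ such that every $F_i$ oscillates by less than $\eta$ on sets of diameter less than $\varepsilon$.
Take an $n$-tuple $\U$ of $\varepsilon$-families in $X\times\W_\ell^0$ with $\rate(\U)<b$.
Fix $R\ge N$ so large that $\df_R\le bR^k$ everywhere and Lemma \ref{lem:unique} applies with $c=1/(4A)$.

Take a compactly supported continuous function $\omega\ge0$ which equals $1$ on $Q_R$.
Put
\[ \theta(x)=\min\Bigl(1,\sum_\mu w_x(\mu)\omega(\mu)\Bigr),\qquad v_x(t)=\theta(T_tx)\,\Gamma(w_x)(t), \]
with $v_x=0$ if $w_x=0$.
The factor $\theta$ makes $v$ continuous also where $w_x=0$.
So $v$ is an $\ell$-clock, and $S=\{x:v_x(0)=1\}$ is compact.
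The map $x\mapsto(x,\Gamma(w_x))$ sends $S$ continuously into $X\times\W_\ell^0$.
Pulling back $\U_i$, we get an $\varepsilon$-family $\U_i'$ in $S$.

On each member of $\U_i'$ choose an integer $q$ with $|F_i-\eta q|<2\eta$, and define there
\begin{equation}\label{eq:round}
 G_i=\eta\left(q+\frac12+\frac u{4A}\right).
\end{equation}
By the Tietze theorem, $G_i$ extends continuously to $S$ with $|G_i-F_i|\le3\eta$.
On $\bigcup\U_i'$ the fractional part of $G_i/\eta$ is $\frac12+\frac u{4A}$.
So on this set $G_i$ does not vanish, and its value determines the value of $u$.

\emph{Step 4: interpolation.}
For $g\in C(X,\C)$ put $L_jg(x)=\sum_\lambda v_x(\lambda)g(T_\lambda x)\kappa_j(-\lambda)$.
This has the form \eqref{eq:synthesis}, so it has spectrum in $K_j$.
The norm of the operator $L_j$ is bounded in terms of $\ell$ and $\kappa_j$ alone.
Lemma \ref{lem:fill} (1) and \eqref{eq:tail} give
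\[ |L_jg-g|\le\tfrac12\|g\|_\infty\quad\text{on }S. \]
Given $z\in C(S,\C)$, extend it to $X$ without increasing its norm, apply $L_j$, and repeat with the error on $S$.
Summing the extensions, we find $g$ with $L_jg=z$ on $S$ and $\|g\|_\infty\le2\|z\|_\infty$.

Regard $G-F$ as a map $S\to\C^m$, and let $g_j$ be obtained in this way from its $j$-th coordinate.
Put $h=2\,\mathrm{Re}\sum_jL_jg_j$.
It has spectrum in $\bigcup\pm K_j\subset U\setminus\{0\}$.
We have $\|h\|_\infty\le C\eta$ with $C$ determined in Step 1, so we may assume $\|h\|_\infty<\delta$.
Since $p_j*h=L_jg_j$,
\begin{equation}\label{eq:interp}
 \bigl(p_1*(f+h),\dots,p_m*(f+h)\bigr)=G\quad\text{on }S.
\end{equation}

\emph{Step 5: counting.}
Suppose $w_x(0)=1$ and $w_y=w_x$.
Put $\Lambda=\Lambda(\Gamma(w_x))\cap Q_R$.
For $\lambda\in\Lambda$, both $T_\lambda x$ and $T_\lambda y$ belong to $S$.
Call a pair $(\lambda,i)$ good if both belong to $\bigcup\U_i'$.
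By Lemma \ref{lem:fill} (2) and \eqref{eq:gamma}, the number of good pairs is at least
\[ n(1-\gamma)(R/\ell)^k-2bR^k\ge n\gamma(R/\ell)^k. \]

Taking $y=x$, we see from \eqref{eq:round} and \eqref{eq:interp} that $p_j*I_{f+h}(x)\ne0$ for some $j$.
This proves (1).
Now let $x,y$ be as in (2), and suppose $I_{f+h}(x)=I_{f+h}(y)$.
By \eqref{eq:interp}, $G(T_\lambda x)=G(T_\lambda y)$ for all $\lambda\in\Lambda$.
So $u(T_\lambda x)=u(T_\lambda y)$ for every good pair $(\lambda,i)$.
Hence the function $H$ in \eqref{eq:H} vanishes at $\gamma(R/\ell)^k$ or more points of $\Lambda$.
This contradicts Lemma \ref{lem:unique}.
\end{proof}

\section{Proofs of Theorems \ref{thm:flow} and \ref{thm:free}}

Let $(X,T)$ be an $\R^k$-action, and let $\Omega=-\Omega$ be a compact set with $|\Int\Omega|>2\Ddim(X,T)$.
Fix $f_0\in C(X)$ with spectrum in $\Omega$ and $\|f_0\|_\infty<1$.
Let $\F$ be the set of $f\in C(X)$ with spectrum in $\Omega$ such that $\|f\|_\infty<1$ and $f=f_0$ on $\Fix(X)$.
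It is a non-empty open subset of a closed affine subspace of $C(X)$, and hence a Baire space.
Each $f\in\F$ gives an equivariant map $I_f:X\to B(\Omega)$.
A function whose spectrum avoids $0$ vanishes on $\Fix(X)$.
So for $U\subset\Omega$ and small $\delta$, the perturbations of Lemma \ref{lem:key} stay in $\F$.
A property is \textbf{generic} if it holds on a dense $G_\delta$ subset of $\F$.

Choose real even Schwartz functions $\psi_1,\dots,\psi_J$ such that the sets $\{\hat\psi_j\ne0\}$ cover $\Omega$.
We take the supports of the $\hat\psi_j$ so small that each
\[ U_j=\Int\Omega\setminus\supp\hat\psi_j \]
has measure greater than $2\Ddim(X,T)$.
Put $N=\max(2,N(U_1),\dots,N(U_J))$.
We first show that one of these narrow filters always provides a clock.

\begin{lemma}\label{lem:filter}
There is a number $N'$ such that a generic $f\in\F$ has the following property.
For every $N'$-free point $x$, at least one of the functions $\psi_j*I_f(x)$ is $N$-free under translation.
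\end{lemma}

\begin{proof}
Suppose that none of the $\psi_j*I_f(x)$ is $N$-free.
Passing to multiples, we find for each $j$ a period $s_j$ of $\psi_j*I_f(x)$ with $1\le\|s_j\|\le N$.
Then the spectrum of $I_f(x)$ lies in the closed null set
\[ E(s)=\bigcup_j\{\xi:\xi\cdot s_j\in\Z\}. \]
For each such tuple $s$, choose a symmetric open set $V$ with $\overline V\subset\Int\Omega\setminus E(s)$ and $|V|>2\Ddim(X,T)$.
The same $V$ serves for all tuples near $s$.
By compactness, finitely many sets $V_1,\dots,V_p$ serve for all tuples.
Put $N'=\max_iN(V_i)$.
It is enough to prove that, generically, the spectrum of $I_f(x)$ meets every $V_i$ whenever $x$ is $N'$-free.

Let $w$ be one of the $N'$-clocks of Lemma \ref{lem:clock}.
Let $G(i,w)$ be the set of $f\in\F$ such that the spectrum of $I_f(x)$ meets $V_i$ whenever $w_x(0)=1$.
Its complement is the projection of a closed subset of $\F\times X$, so it is open.
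It is dense by Lemma \ref{lem:key} (1).
The spectrum of $I_f(x)$ is constant along each orbit.
So every $f$ in the countable intersection of the sets $G(i,w)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:separate}
For generic $f\in\F$, we have $I_f(x)\ne I_f(y)$ whenever $x$ is $N'$-free and $y\ne x$.
\end{lemma}

\begin{proof}
The set $Y_j=\psi_j*B(\Omega)$ is compact and translation invariant.
Let $W$ be one of the $N$-clocks which Lemma \ref{lem:clock} provides on $Y_j$.
Fix a countable set of continuous functions $\chi:X\to[0,1]$ such that every pair $x\ne y$ satisfies $\chi(x)=1$ and $\chi(y)=0$ for one of them.
Let $G(j,W,\chi)$ be the set of $f\in\F$ for which no pair $x,y$ satisfies
\[ W_{\psi_j*I_f(x)}(0)=1,\quad\chi(x)=1,\quad\chi(y)=0,\quad I_f(x)=I_f(y). \]
These conditions are closed in $\F\times X\times X$, so $G(j,W,\chi)$ is open.

To see that it is dense, take $f\in\F$.
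Apply Lemma \ref{lem:key} to $U_j$ and the clock $w_x=W_{\psi_j*I_f(x)}$.
The resulting $h$ satisfies $\psi_j*h=0$, so $f+h$ defines the same clock as $f$.
In particular $I_{f+h}(x)=I_{f+h}(y)$ implies $w_x=w_y$.
By Lemma \ref{lem:key} (2), $f+h\in G(j,W,\chi)$.

Let $f$ belong to all the sets $G(j,W,\chi)$ and satisfy Lemma \ref{lem:filter}.
Let $x$ be $N'$-free and $y\ne x$.
There are $j$, $W$ and $t$ with $W_{\psi_j*I_f(T_tx)}(0)=1$.
There is also $\chi$ with $\chi(T_tx)=1$ and $\chi(T_ty)=0$.
Hence $I_f(T_tx)\ne I_f(T_ty)$, and so $I_f(x)\ne I_f(y)$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:free} and Corollary \ref{cor:minimal}]
In a free action every point is $N'$-free.
So Lemma \ref{lem:separate}, with $f_0=0$, proves the theorem.
The first statement of the corollary follows by Proposition \ref{prop:dim} (3).
A minimal flow which is not free is a point or a circle.
For a circle of period $\tau$, the condition \eqref{eq:GJ} gives $a\tau\ge1$, and the orbit of $\cos(2\pi t/\tau)$ is a copy of it in $B(a)$.
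\end{proof}

It remains to treat short periodic orbits.
In the rest of this section $k=1$ and $\Omega=[-a,a]$.

\begin{lemma}\label{lem:periodic}
Suppose $\dim P_r(X)<ar$ for all $r>0$.
For generic $f\in\F$, the map $I_f$ preserves the least periods of non-fixed periodic points and is injective on the set of these points.
\end{lemma}

\begin{proof}
Let $\tau(x)$ denote the least period.
A non-empty $P_r(X)$ contains a circle, so $\tau>1/a$ everywhere.
For an integer $m\ge1$ let $Z_m$ be the set of periodic points with $m<a\tau(x)\le m+1$.
Then $\dim Z_m\le m$.
The sets $P_r(X)\cup\Fix(X)$ are closed, so $Z_m$ is locally compact.
If $x_i\to x$ in $Z_m$, then every limit point of $\tau(x_i)$ is a positive period of $x$ smaller than $2\tau(x)$.
So $\tau$ is continuous on $Z_m$.

Let $p\in Z_m$.
There are $\rho>0$ and a closed set $S\ni p$ such that $(t,x)\mapsto T_tx$ maps $[-\rho,\rho]\times S$ injectively onto a neighborhood of $p$ \cite[Lemma 3.2]{GJT19}.
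Let $\Sigma$ be a small compact neighborhood of $p$ in $S\cap Z_m$.
Its saturation $[\Sigma]=\bigcup_tT_t\Sigma$ is a compact neighborhood of $p$ in $Z_m$.
Since $\dim([-\rho,\rho]\times\Sigma)=\dim\Sigma+1$ \cite{Hur35}, we have $\dim\Sigma\le m-1$.
If $\Sigma$ is small enough, then it meets each orbit at most once.
Indeed, if $x$ and $T_tx$ are close to $p$ and $|t|\le\tau(x)/2$, then $t$ is close to $0$.

Define $c^f:Z_m\to\C^m$ by
\[ c^f_j(x)=\frac1{\tau(x)}\int_0^{\tau(x)}f(T_tx)e^{-2\pi ijt/\tau(x)}dt\qquad(1\le j\le m). \]
We claim that every small perturbation of $c^f|_\Sigma$ comes from a small perturbation of $f$ in $\F$.
Given $z\in C(\Sigma,\C^m)$, define $g$ on $[\Sigma]$ by
\[ g(T_tx)=2\,\mathrm{Re}\sum_jz_j(x)e^{2\pi ijt/\tau(x)}\qquad(x\in\Sigma), \]
and extend it to $X$ with the same norm.
The frequencies $\pm j/\tau(x)$ form a compact subset of $(-a,a)\setminus\{0\}$.
Fix a real Schwartz function $\psi$ such that $\hat\psi$ equals $1$ on this subset and is supported in $(-a,a)\setminus\{0\}$.
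Then $h=\psi*g$ has spectrum in $[-a,a]$, vanishes on $\Fix(X)$, and satisfies $c^h|_\Sigma=z$ and $\|h\|_\infty\le C\|z\|_\infty$.
This proves the claim.
It applies equally to a union $\Sigma\cup\Sigma'\subset Z_m$ of two such sets with disjoint saturations.

Let the circle act on $\C^m$ by $\zeta\cdot c=(\zeta^jc_j)_j$.
Consider the following open conditions on $f$.
\begin{itemize}
\item[(a)] $c^f(\Sigma)$ misses $E_q=\{c:c_j=0\text{ unless }q\mid j\}$ for $q=2,\dots,m+1$.
\item[(b)] $c^f(\Sigma')$ misses $S^1\cdot c^f(\Sigma)$, where $[\Sigma]\cap[\Sigma']=\emptyset$.
\end{itemize}
Both are dense.
After a small perturbation, $c^f(\Sigma)$ and $c^f(\Sigma')$ lie in polyhedra $K$ and $K'$ of dimension at most $m-1$.
The real codimension of $E_q$ is $2(m-\lfloor m/q\rfloor)\ge m$, so almost every translate of $K$ misses all the $E_q$.
The set $S^1\cdot K-K'$ is a Lipschitz image of a polyhedron of dimension at most $2m-1$, so almost every translate of $K'$ misses $S^1\cdot K$.

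Countably many sets $[\Sigma]$ cover $Z_m$.
Countably many products $[\Sigma]\times[\Sigma']$ as in (b) cover the pairs of points of $Z_m$ on different orbits.
A generic $f$ satisfies all the corresponding conditions for all $m$.
By (a), $I_f$ preserves least periods.
So it is injective on each periodic orbit and separates orbits of different periods.
By (b), it separates different orbits of the same period.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Extend an embedding $\Fix(X)\to[0,1]$ to a function $g\in C(X)$.
Take a real Schwartz function $\psi$ with spectrum in $[-a,a]$ and $\int\psi=1$.
Let $f_0$ be a small positive multiple of $\psi*g$.
Choose $f\in\F$ satisfying Lemmas \ref{lem:separate} and \ref{lem:periodic}.
Suppose $x\ne y$ and $I_f(x)=I_f(y)$.
By Lemma \ref{lem:separate}, each of $x$ and $y$ is periodic or fixed.
By Lemma \ref{lem:periodic}, both are fixed.
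This is impossible because $f_0$ is injective on $\Fix(X)$.
So $I_f$ is an embedding.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}

\begin{proposition}\label{prop:bernstein}
The dynamical dimension of $B([-a,a]^k)$ is finite.
For $k=1$ it is at most $2a$.
\end{proposition}

\begin{proof}
Put $X=B([-a,a]^k)$ and fix $0<\gamma<1/2$.
Choose a rational $\ell>0$ with the following property: two elements of $X$ are equal if they agree on an $\ell$-separated set having at least $(1-\gamma)(R/\ell)^k$ points in $Q_R$ for all large $R$.
Every small $\ell$ has this property, by Lemma \ref{lem:unique} applied around a point where the two functions differ.
For $k=1$ it is enough that $(1-\gamma)/\ell>2a$.
This follows from Jensen's formula, because the difference extends to an entire function bounded by $2e^{2\pi a|\mathrm{Im}\,z|}$.
Let $r=N$ and $\Gamma$ be given by Lemma \ref{lem:fill} with $M=\ell$.
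We fix $n$ and $\varepsilon$, and construct families in $X\times\W_r^0$.

For an integer $L$, the \textbf{pattern} of $(x,w)\in X\times\W_r^0$ is the finite set of triples $(t,v(t),x(t))$ with $t\in\supp v$ and $|t|<L$, where $v=\Gamma(w)$.
Let $\Phi(x,w)$ be the vector of moments
\[ \sum_t\max(L^2-|t|^2,0)\,v(t)\,x(t)^e\,t^\alpha\qquad(e=0,1), \]
where $\alpha$ runs over the multi-indices up to a large order.
The map $\Phi$ is continuous.
A signed measure with a bounded number of atoms is determined by finitely many moments, so $\Phi(x,w)$ and the pattern determine each other.
If $(x,w)$ and $(x',w')$ have the same pattern for every $L$, then $x=x'$ by the choice of $\ell$.
So by compactness we can fix $L$, and then $\eta>0$, such that
\begin{equation}\label{eq:Phi}
 \|\Phi(x,w)-\Phi(x',w')\|\le\eta\quad\Longrightarrow\quad d(x,x')<\varepsilon.
\end{equation}

Fix $R\ge\max(r,2L)$.
Let $D$ bound the cardinality of an $r$-separated subset of $Q_R$.
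We choose finite sets $\mathcal P_1,\dots,\mathcal P_n$ of polynomials of degree at most $D$ on the target of $\Phi$, with two properties.
\begin{itemize}
\item For each $i$, any two values of $\Phi$ at distance greater than $\eta$ give opposite signs to some $p\in\mathcal P_i$.
\item All the coefficients of all these polynomials, in all degrees up to $D$, are algebraically independent over $\Q$.
\end{itemize}
Small generic perturbations of the functions $z_j-c$, with $c$ in a fine finite grid, have these properties.

Let $(x,w)\in X\times\W_r$ with $\Lambda=\Lambda(w)\cap Q_R\ne\emptyset$.
Put $v=\Gamma(w)$ and $\Phi_\lambda=\Phi(T_\lambda x,\sigma_\lambda w)$ for $\lambda\in\Lambda$.
Note that $\Lambda\subset\supp v$.
We record the relative positions in $\supp v$ by Yao's cone construction \cite{Yao82}.
Partition $\R^k\setminus\{0\}$ into finitely many cones, within each of which all angles are less than $\pi/3$.
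For $k=1$ these are the two half-lines.
For $t\in\supp v$ and a cone $C$, let $e_C(t)$ be the shortest vector of $(\supp v-t)\cap C$, if this set is non-empty.
Ties are broken lexicographically.

If $\lambda-t\in C$, then every $e\in C$ with $|e|\le|\lambda-t|$ satisfies $|t+e-\lambda|<|t-\lambda|$.
So for $\lambda\in\Lambda$ and $|t-\lambda|<L$, this vector $e_C(t)$ can be read from the pattern at $\lambda$.
By iteration, $\lambda-t$ is a sum of vectors which can be read in this way.

For each $t\in\supp v\cap Q_{R+2L}$, write down $x(t)$, $v(t)$ and the coordinates of all the $e_C(t)$.
Delete the rational entries of this list.
Let $J(x,w)$ be the number of remaining entries, counted with repetition.

\begin{claim}
There are at most $J(x,w)$ pairs $(\lambda,p)\in\Lambda\times\bigcup_i\mathcal P_i$ with $p(\Phi_\lambda)=0$.
\end{claim}

\begin{proof}
For $\nu\ge1$ let $A_\nu$ be the set of numbers which occur at least $\nu$ times in the list.
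Let $E_\nu$ be the set of pairs $(z,p)$ such that $p(z)=0$ and $z=\Phi_\lambda$ for at least $\nu$ points $\lambda\in\Lambda$.
Then $J(x,w)=\sum_\nu\#A_\nu$, and the number to be estimated is $\sum_\nu\#E_\nu$.
So it is enough to prove $\#E_\nu\le\#A_\nu$.

If a pattern occurs at $\nu$ points of $\Lambda$, then each entry of the list which is read from it occurs at least $\nu$ times.
Hence, for $(z,p)\in E_\nu$, the coordinates of $z$ lie in the field $\Q(A_\nu)$.
Evaluations at $D$ or fewer distinct points are linearly independent on the polynomials of degree at most $D$.
So the coefficients of our polynomials satisfy $\#E_\nu$ independent linear equations over $\Q(A_\nu)$.
If there are $q$ coefficients in total, then comparing transcendence degrees over $\Q$ gives $q\le\#A_\nu+q-\#E_\nu$.
\end{proof}

Let $J_R$ be the maximum of $J(x,w)$.
There is $\zeta>0$ such that, for every $(x,w)$, at most $J_R$ pairs $(\lambda,p)$ satisfy $|p(\Phi_\lambda)|<\zeta$.
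Otherwise a limit of counterexamples would violate the claim, because distinct sampling times stay $r$-separated.
Let $\U_i$ consist of the subsets of $X\times\W_r^0$ on which all the functions $p\circ\Phi$, $p\in\mathcal P_i$, have prescribed signs and absolute value at least $\zeta$.
By \eqref{eq:Phi} this is an $\varepsilon$-family, and $\df_R\le J_R$ everywhere.
Covering large cubes by translates of $Q_R$, we get $\rate(\U)\le J_R/R^k$.
Since $\supp v$ is $\ell$-separated, this is at most $C_k\ell^{-k}$ for large $R$.
The bound does not depend on $n$ or $\varepsilon$, so $\Ddim(X,T)<\infty$.

Let $k=1$ and $\lambda\in\Lambda$.
The interval $\lambda+Q_{3R}$ contains $Q_{R+2L}$.
It contains at most $3R/\ell+1$ points of $\supp v$, and at least $3(1-\gamma)R/\ell$ of them have weight $1$.
Consecutive points are at distance $\ell$ or at least $2\ell$.
So at most $3\gamma R/\ell+1$ weights differ from $1$, and at most $3\gamma R/\ell+1$ gaps differ from $\ell$.
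Since $\ell$ is rational,
\[ J_R\le(R+2L)/\ell+9\gamma R/\ell+6. \]
Letting $R\to\infty$ gives $\Ddim(X,T)\le(1+9\gamma)/\ell$.
This can be made arbitrarily close to $2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The sufficiency statements follow from Theorems \ref{thm:flow} and \ref{thm:free}.
The bounds on $\Ddim$ follow from Proposition \ref{prop:bernstein}, since $\Ddim$ does not increase on subsystems.
The fixed points of $B(a)$ form an interval.

The set $P_r(B(a))$ is empty if $ar<1$.
Otherwise, each of its elements is determined by its least period $\tau$ and its Fourier coefficients $c_0\in\R$ and $c_1,\dots,c_{\lfloor ar\rfloor}\in\C$.
As in the proof of Lemma \ref{lem:periodic}, these data are continuous on each of the $\sigma$-compact pieces $\{s<\tau\le2s\}$ of $P_r(B(a))$.
The countable sum theorem of dimension theory gives $\dim P_r(B(a))\le2ar+2\le4ar$.
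\end{proof}

\begin{remark}
Lemma \ref{lem:separate} makes no assumption on stabilizers.
So for a non-free $\R^k$-action with $\Ddim(X,T)<\frac12|\Int\Omega|$, only the points with a nonzero period of norm at most $N'$ remain to be separated.
We have treated these points only for $k=1$.
We also leave open the borderline case of a minimal flow with $\mdim(X,T)=a$.
\end{remark}

\end{document}
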